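# Categorification of Bozec's bialgebra over any field, and the Kang–Kim–Tong conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every symmetrizable Borcherds–Cartan datum and every field, we construct a graded algebra whose Grothendieck group is Bozec's integral form of the negative half of the quantum Borcherds–Bozec algebra, together with its coproduct and pairing. We use it to settle the conjecture of Kang, Kim and Tong on canonical bases. With their polynomials, the conjecture holds exactly when the loop-free vertices span a bipartite graph without multiple edges. After a change of the polynomials between those vertices, it holds for every quiver.

## 1. Introduction

### 1.1. Setting

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable Borcherds–Cartan matrix. Thus $a_{ii}\in\{2,0,-2,\dots\}$, $a_{ij}\le 0$ for $i\ne j$, and $i\cdot j=r_ia_{ij}$ is symmetric for some positive integers $r_i$. Write $I^+,I^0,I^-$ for the sets on which $a_{ii}$ is positive, zero, negative. Indices in $I^+$ are *real*, the others are *imaginary*, and those in $I^0$ are *isotropic*.

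The $\mathbb Q(q)$-algebra $U^-$ has generators $F_{in}$, where $n\geq1$, and $n=1$ if $i$ is real. The relations are
$$\sum_{r+s=1-na_{ij}}(-1)^rF_i^{(r)}F_{jn}F_i^{(s)}=0\quad(i\in I^+,\ j\ne i),\qquad [F_{im},F_{jn}]=0\quad(a_{ij}=0).$$
For real $i$ we also write $F_{in}=F_i^{(n)}=F_i^n/[n]_i!$.

A *letter* is a pair $(i,n)\in I\times\mathbb Z_{>0}$, and its *colour* is $i$. A *word* $\mathbf w=(i_1,n_1)\cdots(i_s,n_s)$ has weight $\sum n_ki_k$ and gives a monomial $F_{\mathbf w}=F_{i_1n_1}\cdots F_{i_sn_s}$. Bozec's integral form $U_{\mathcal A}$ is the span of the $F_{\mathbf w}$ over $\mathcal A=\mathbb Z[q^{\pm1}]$. The bar involution fixes each $F_{\mathbf w}$ and inverts $q$. The coproduct
$$\rho(F_{in})=\sum_{a+b=n}q^{-ab\,(i\cdot i)/2}F_{ia}\otimes F_{ib}$$
is multiplicative for the product $(x_1\otimes x_2)(y_1\otimes y_2)=q^{-|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$.

We use two theorems of Bozec [B]. For the symmetrizable form of the first, see [FKKT, §1] and [KKT1, §1.2].

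**(B1)** There is a nondegenerate symmetric form on $U^-$ for which different weights are orthogonal, $\{1,1\}=1$, $\{x,yz\}=\{\rho(x),y\otimes z\}$, and $\{F_{in},F_{in}\}=\prod_{k=1}^n(1-q^{2r_ik})^{-1}$.

**(B2)** Take a quiver with $h_{ij}$ arrows $i\to j$, and put $a_{ij}=2\delta_{ij}-h_{ij}-h_{ji}$ and $r_i=1$. Then $F_{\mathbf w}\mapsto[\mathcal L_{\mathbf w}]$ identifies $U_{\mathcal A}$ with the Grothendieck group of sums of shifts of summands of the Lusztig complexes $\mathcal L_{\mathbf w}$ (see §5). The simple perverse sheaves in it form the *canonical basis*.

### 1.2. Previous results

Call a word *basic* if $n=1$ in all its real and isotropic letters. The Khovanov–Lauda–Rouquier (KLR) algebra $R$ of Kang, Kim and Tong [KKT1] is generated by idempotents $e_{\mathbf w}$ for basic $\mathbf w$, dots $x_k$ of degree $2r_{i_k}$, and crossings $\tau_k$ of degree $-n_kn_{k+1}\,i_k\cdot i_{k+1}$. Its relations are:

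* **(R1)** Dots commute, and distant crossings commute. Dots slide through crossings, except that $x_k\tau_k-\tau_kx_{k+1}=\tau_kx_k-x_{k+1}\tau_k=1$ if letters $k,k+1$ are equal and real.
* **(R2)** $\tau_k^2=Q[k,k+1]$.
* **(R3)** $\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}$ equals $\dfrac{Q[k,k+1]-Q[k+2,k+1]}{x_k-x_{k+2}}$ if letters $k,k+2$ are equal and real. It is $0$ otherwise.

If letters $k,l$ are $\mu=(i,m)$ and $\nu=(j,n)$, then $Q[k,l]=\widetilde Q_{\mu\nu}(x_k,x_l)$, where $\widetilde Q_{\mu\nu}(u,v)=\widetilde Q_{\nu\mu}(v,u)$. This polynomial is $0$ if $i=j\in I^+$, and $1$ if $a_{ij}=0$. In the remaining cases we allow any homogeneous polynomial of degree $-2mn\,i\cdot j$ with $\widetilde Q_{\mu\nu}(u,0)\neq0$. The choice in [KKT1] is of this kind. For adjacent real indices it is
$$\widetilde Q_{ij}=u^{-a_{ij}}+v^{-a_{ji}}.\tag{1}$$

Assume characteristic zero, and let $\mathbf w$ be a word whose real letters have $n=1$. Define an idempotent $\epsilon_{\mathbf w}\in R$ by replacing each isotropic letter $(i,n)$ with $n$ letters $(i,1)$ carrying the symmetrizer $\frac1{n!}\sum_\sigma\tau_\sigma$. The main theorem of [KKT1] gives an algebra isomorphism
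$$\Phi:K_0(R)\to U_{\mathcal A},\qquad [R\epsilon_{\mathbf w}]\mapsto F_{\mathbf w}.\tag{2}$$

If $I^-\ne\emptyset$, then $\Phi$ does not respect the coproduct. The bialgebra isomorphism in [KKT1] is with a different lattice, generated using primitive elements. Characteristic zero is needed when $I^0\neq\emptyset$.

Kang, Kim and Tong **conjecture** that, for a quiver, $\Phi$ maps the self-dual indecomposable projectives onto the canonical basis. They prove this for one vertex.

In the sequel [KKT2] they use powers of $u-v$ as parameters. They prove the canonical basis statement and a cyclotomic categorification for the subalgebra coming from complete flags, which omits the generators $F_{in}$ with $i\in I^-$ and $n\ge2$. This extends [VV, Ro, KKP]. Canonical and global bases of $U^-$ are compared in [FHKK].

### 1.3. New results

In §2 we define a graded algebra $S=\bigoplus_\alpha S(\alpha)$ over a field $\Bbbk$. It depends on parameters, which determine polynomials $Q_{ij}$ for $i\neq j$. It has a projective module $P_{\mathbf w}$ for each word.

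**Theorem A.** *For every symmetrizable datum, every field and all parameters, $F_{\mathbf w}\mapsto[P_{\mathbf w}]$ is an isomorphism of twisted bialgebras $U_{\mathcal A}\cong K_0(S)$. It respects the bilinear forms and the bar involutions. The self-dual indecomposable projectives give an $\mathcal A$-basis $\mathbf B(S)$ of $U_{\mathcal A}$.*

**Theorem B.** *Let $\operatorname{char}\Bbbk=0$. Suppose that $\widetilde Q_{ij}$ and $Q_{ij}$ are proportional for all distinct real $i,j$. Then (2) defines an isomorphism, which maps the self-dual indecomposable projective $R$-modules onto $\mathbf B(S)$. In particular, $\mathbf B(S)$ depends only on the $Q_{ij}$ with $i,j$ real, up to scalars.*

**Theorem C.** *Take any quiver, with loops allowed, and let $\operatorname{char}\Bbbk=0$.*

1. *If $\widetilde Q_{ij}=\pm(u-v)^{-a_{ij}}$ for all distinct real $i,j$, then $\Phi$ maps the self-dual indecomposable projectives onto the whole canonical basis.*
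2. *With the original polynomials (1), the conjecture holds if and only if the graph induced on the real vertices is bipartite and has no multiple edges.*

In §7 we also show that cyclotomic quotients of $S$ categorify the integral forms of all irreducible modules with dominant highest weight, as $U_{\mathcal A}$-modules.

**Sources of the methods.** The algebra $S$ is an algebraic, symmetrizable version of the quiver Schur algebras of [SW, MS, P], restricted to flags with one-coloured steps. For geometric parameters in characteristic zero, its basis and its geometric description are essentially due to Przeździecki [P]. Our matrix model is close to [LM]. The residue argument is inspired by [GKV], and the induction in §3.2 follows Khovanov and Lauda [KL1]. Dependence on parameters for odd cycles and for $A_1^{(1)}$ was observed in [KL1, K].

## 2. The algebra $S$

### 2.1. Definition

For $i\ne j$ choose homogeneous polynomials $\zeta_{ij}(u,v)$, where $\deg u=2r_i$ and $\deg v=2r_j$. We require that
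$$Q_{ij}(u,v):=\zeta_{ij}(u,v)\zeta_{ji}(v,u)$$
has degree $-2\,i\cdot j$ and that $Q_{ij}(u,0)\ne0$. Every such family $Q_{ij}(u,v)=Q_{ji}(v,u)$ occurs: order $I$ and take $\zeta_{ij}=Q_{ij}$, $\zeta_{ji}=1$ for $i<j$. Put
$$\zeta_{ii}(u,v)=(u-v)^{-a_{ii}/2}.$$

Fix $\alpha\in\mathbb N[I]$. Let $X$ be a set with a colouring $c:X\to I$ that has $\alpha_i$ points of colour $i$. The group $W$ of colour-preserving permutations acts on $\Bbbk[x]=\Bbbk[x_a:a\in X]$, where $\deg x_a=2r_{c(a)}$. Write $\zeta_{ab}=\zeta_{c(a)c(b)}(x_a,x_b)$.

A *flag* of type $\mathbf w$ is an ordered partition $f=(B_1,\dots,B_s)$ of $X$ in which $B_k$ consists of $n_k$ points of colour $i_k$. Let $W_f$ be its stabilizer. Write $a\le_f b$ if the block of $a$ is not later than the block of $b$, and $a<_fb$ if it is earlier. Put
$$N(f)=\{(a,b):a\neq b,\ a\le_fb\},\qquad D(f,g)=N(f)\setminus N(g),\qquad d(f,g)=|D(f,g)|.$$
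Let $\zeta(f)$ and $\zeta(f,g)$ be the products of the $\zeta_{ab}$ over $N(f)$ and $D(f,g)$, respectively. Then $\zeta(f,g)/\zeta(g,f)=\zeta(f)/\zeta(g)$.

A *kernel* is a $W$-equivariant function $K(f,g)\in\Bbbk(x)$ on pairs of flags. Kernels multiply as matrices. They act on equivariant functions by $(Kp)(f)=\sum_gK(f,g)p(g)$.

Let $\mathrm{Pol}=\bigoplus_{\mathbf w}\mathrm{Pol}_{\mathbf w}$ be the ring of equivariant $\Bbbk[x]$-valued functions on flags, so that $\mathrm{Pol}_{\mathbf w}\cong\Bbbk[x]^{W_f}$. The evaluations $p\mapsto p(g)$ are distinct ring homomorphisms, hence linearly independent. So a kernel is determined by its action on $\mathrm{Pol}$.

For a $W$-orbit $O$ of pairs, let $\zeta_O$ be the kernel equal to $\zeta(f,g)$ on $O$ and zero elsewhere. Let $\mathrm{Pol}_O\cong\Bbbk[x]^{W_f\cap W_g}$ be the ring of equivariant functions $O\to\Bbbk[x]$.

**Definition.** $S(\alpha)$ is the algebra generated by the following kernels.

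* *Dots*: diagonal kernels given by elements of $\mathrm{Pol}$. These include the idempotents $e_{\mathbf w}$.
* *Splits, merges and exchanges*: the kernels $\zeta_{W(f,g)}$, where $f$ arises from $g$ by splitting one block into two consecutive blocks, merging two consecutive blocks of one colour, or exchanging two consecutive blocks of different colours.

Put $P_{\mathbf w}=Se_{\mathbf w}$.

A kernel has *degree* $m$ if each $K(f,g)$ is homogeneous of degree $m+\frac12(\deg\zeta(f)-\deg\zeta(g))$. Thus $\zeta_O$ has degree
$$\delta(O)=\tfrac12\big(\deg\zeta(f,g)+\deg\zeta(g,f)\big).$$
A pair $\{a,b\}$ contributes $-c(a)\cdot c(b)$ to $\delta(O)$ if $f$ and $g$ put it in opposite strict orders. It contributes half of this if it lies in one block in exactly one of the two flags. Otherwise it contributes $0$.

The formula $\psi(K)(f,g)=K(g,f)\zeta(f)/\zeta(g)$ defines a graded anti-involution. It fixes dots and sends $\zeta_{W(f,g)}$ to $\zeta_{W(g,f)}$, so it preserves $S$. As in [KL1], it gives a duality $\overline P=\mathrm{HOM}(P,S)^\psi$, which fixes each $P_{\mathbf w}$, and a symmetric form $(P,P')=\dim_q(P^\psi\otimes_SP')$.

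Concatenation gives a graded embedding $S(\beta)\otimes S(\gamma)\to S(\beta+\gamma)$. Explicitly,
$$(K'\otimes K'')(f'f'',g'g'')=K'(f',g')K''(f'',g'')$$
if $f'$ and $g'$ partition the same subset of weight $\beta$, and all other entries vanish. Let $e_{\beta,\gamma}$ be the image of the unit. Induction and restriction are taken along this embedding.

### 2.2. The basis theorem

Let $O$ be an orbit of pairs of types $(\mathbf v,\mathbf w)$, and let $p\in\mathrm{Pol}_O$. A kernel $K=e_{\mathbf v}Ke_{\mathbf w}$ has *leading term* $p\zeta_O$ if $K-p\zeta_O$ is supported on pairs with $d<d(O)$.

**Lemma 1.** *Suppose that*

* *$d(f,h)=d(f,g)+d(g,h)$, and*
* *$W_f\cap W_h\subset W_g\subset W_h$.*

*If $K,K'$ have leading terms $p\zeta_{W(f,g)}$ and $p'\zeta_{W(g,h)}$, then $KK'$ has leading term $p''\zeta_{W(f,h)}$, where $p''(f,h)=p(f,g)p'(g,h)$.*

*Proof.* For any three flags, $D(f,h)\subset D(f,g)\sqcup D(g,h)$. So $d$ satisfies the triangle inequality, and in our case $\zeta(f,h)=\zeta(f,g)\zeta(g,h)$.

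Suppose $(f_1,g_1,h_1)$ contributes to $KK'$ and $d(f_1,h_1)\ge d(f,h)$. Then $(f_1,g_1)\in W(f,g)$ and $(g_1,h_1)\in W(g,h)$. Since $W_g\subset W_h$, the triple lies in $W(f,g,h)$. Since $W_f\cap W_h\subset W_g$, this orbit maps bijectively to $W(f,h)$. ∎

We define the exchange of consecutive blocks $B,C$ of the *same* colour as a merge followed by a split into blocks $C',B'$ of sizes $|C|,|B|$. Its nonzero entries are $\prod_{(a,b)\in C\times B}\zeta_{ab}$. On its support $D\subset C\times B$, with equality only if $B'=B$. So its leading term is $\zeta_O$, where $O$ is the orbit exchanging the two blocks.

Now let $O=W(f,h)$ be arbitrary. Cut each block of $h$ into its nonempty intersections with the blocks of $f$, ordered as in $f$, and call the result $h^*$. Define $f^*$ symmetrically. The flags $f^*$ and $h^*$ have the same blocks, and their stabilizer is $W_f\cap W_h$. For $p\in\mathrm{Pol}_O$, let $b_{O,p}$ be the following composite:

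1. split $h$ to $h^*$;
2. multiply by $p$;
3. pass to $f^*$ by a shortest sequence of exchanges;
4. merge to $f$.

The first step is exactly $\zeta_{W(h^*,h)}$. By $\psi$, the last is exactly $\zeta_{W(f,f^*)}$. Along the way the membership of any pair in $N(\cdot)$ changes at most once, so $d$ is additive. By Lemma 1, $b_{O,p}$ has leading term $p\zeta_O$.

**Proposition 2.** *Let $O$ run over all orbits and $p$ over a homogeneous basis of $\mathrm{Pol}_O$. Then the $b_{O,p}$ form a basis of $S(\alpha)$. So does any family in $S(\alpha)$ with the same leading terms.*

*Proof.* By triangularity, it suffices to prove that the $b_{O,p}$ span. We do this after a deformation that separates the zeros of $\zeta$ from its poles.

Work over $\Bbbk[t]$, and replace $\zeta_{ii}$ by $\zeta_{ii}+t/(u-v)$ for each imaginary $i$. The discussion of leading terms remains valid. Put $\pi_{ab}=(x_a-x_b)\zeta_{ab}$ if $c(a)=c(b)$, and $\pi_{ab}=\zeta_{ab}$ otherwise. Each $\pi_{ab}$ is a polynomial coprime to the product $\Delta$ of all differences of distinct variables of equal colour.

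Let $\widehat S$ consist of the kernels $K$ such that

* (i) $K$ preserves $\mathrm{Pol}[t]$;
* (ii) $K(f,g)\in\big(\prod_{D(f,g)}\pi_{ab}\big)\,\Bbbk[t,x,\Delta^{-1}]$ for all $f,g$.

This is an algebra, because $D(f,h)\subset D(f,g)\sqcup D(g,h)$. It contains the deformed generators. Only (i) for merges needs comment: the simple poles along $x_a=x_b$ cancel between the terms indexed by $g$ and $(a\,b)g$.

*Claim.* Let $K\in e_{\mathbf v}\widehat Se_{\mathbf w}$, and let $(f,g)$ maximize $d$ on its support. Then $K(f,g)/\zeta(f,g)$ is a polynomial.

By (ii), it suffices to exclude a pole along $z=x_a-x_b$ when $c(a)=c(b)$. Let $\mathcal O$ be the localization of $\Bbbk[t,x]$ at the prime $(z)$, and let $s=(a\,b)$. Let $\mathcal F$ be the $\mathcal O$-algebra of functions on flags of type $\mathbf w$ spanned by $\mathrm{Pol}_{\mathbf w}$. By (i),
$$\sum_{g'}K(f,g')\phi(g')\in\mathcal O\qquad(\phi\in\mathcal F).$$

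Modulo $z$, the elementary symmetric functions of the blocks determine a flag up to $s$. So for each $g'\notin\{g,sg\}$ there is $p_{g'}\in\mathrm{Pol}_{\mathbf w}$ such that $p_{g'}(g)-p_{g'}(g')$ is a unit of $\mathcal O$. The function $\phi=\prod_{g'}(p_{g'}-p_{g'}(g'))$ vanishes outside $\{g,sg\}$ and is a unit at $g$. Hence
$$K(f,g)\in\mathcal O\quad\text{if } sg=g\text{ or }K(f,sg)=0.\tag{3}$$

If $sg\ne g$, let $p$ be the sum of the variables of the $k$-th block, where $a$ lies in the $k$-th block of $g$. Then $p(g)-p(sg)=z$. Using the function $\phi\cdot(p-p(sg))$, we get $zK(f,g)\in\mathcal O$. This settles the case where $(a,b)$ or $(b,a)$ lies in $D(f,g)$, since $\zeta(f,g)$ then has a simple pole along $z$.

Otherwise $\zeta(f,g)$ is a unit of $\mathcal O$. Either $sg=g$, and (3) applies, or we may assume $a<_fb$ and $a<_gb$. In the latter case, replace $g$ by $sg$. The pair $(a,b)$ enters $D$, and $(b,a)$ stays outside. For each other point $y$, the total contribution to $d$ of the pairs $(y,a),(y,b),(a,y),(b,y)$ changes by
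$$([y\le_fb]-[y\le_fa])([a<_gy]-[b<_gy])+([a\le_fy]-[b\le_fy])([y<_gb]-[y<_ga]).$$
Here brackets denote truth values. All four factors are nonnegative. Thus $d(f,sg)>d(f,g)$, so $K(f,sg)=0$ and (3) applies. This proves the claim.

By the claim and induction on $d$, the deformed $b_{O,p}$ span $\widehat S$ over $\Bbbk[t]$. In particular, every product of deformed generators lies in their span. Now set $t=0$. ∎

Consequently $S$ preserves $\mathrm{Pol}$, and
$$\dim_qe_{\mathbf v}Se_{\mathbf w}=\sum_{O\text{ of types }(\mathbf v,\mathbf w)}q^{\delta(O)}\dim_q\mathrm{Pol}_O.\tag{4}$$
Also, $S(\alpha)$ is finite over the central subalgebra $\Bbbk[x]^W$. So it has finitely many graded simple modules $L$ up to shift, all finite-dimensional. Their projective covers $P_L$ give an $\mathcal A$-basis of $K_0(S(\alpha))$.

### 2.3. Restriction

A *cut* of $\mathbf w$ is a choice of decompositions $n_k=n_k'+n_k''$ into nonnegative integers. Deleting empty letters gives two words $\mathbf w',\mathbf w''$.

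Take a flag $h$ of type $\mathbf w$ and a decomposition $X=X'\sqcup X''$ realizing the cut. Put $g=(h|_{X'})(h|_{X''})$ and $\theta=b_{W(g,h),1}$. Then
$$\deg\theta=-\tfrac12\sum_kn_k'n_k''\,i_k\cdot i_k-\sum_{k<l}n_k''n_l'\,i_k\cdot i_l.$$
Expanding the coproduct shows that
$$\rho(F_{\mathbf w})=\sum_{\text{cuts}}q^{\deg\theta}F_{\mathbf w'}\otimes F_{\mathbf w''}.\tag{5}$$

**Lemma 3.** *Right multiplication by the elements $\theta$ gives an isomorphism*
$$\bigoplus q^{\deg\theta}P_{\mathbf w'}\boxtimes P_{\mathbf w''}\ \cong\ e_{\beta,\gamma}P_{\mathbf w},$$
*where the sum is over cuts of weights $(\beta,\gamma)$.*

*Proof.* Let $f=f'f''$, where $f'$ and $f''$ partition subsets $X'$ and $X''$ of weights $\beta$ and $\gamma$. The orbit $O=W(f,h)$ amounts to a cut, together with the orbits $O'$ of $(f',h|_{X'})$ and $O''$ of $(f'',h|_{X''})$. Moreover $\mathrm{Pol}_O=\mathrm{Pol}_{O'}\otimes\mathrm{Pol}_{O''}$.

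On each pair of points, $g$ agrees with $f$ or with $h$, so $d$ is additive. Also $W_f\cap W_h\subset W_g\subset W_h$. By Lemma 1, $(b_{O',p'}\otimes b_{O'',p''})\theta$ has leading term $p'p''\zeta_O$. Apply Proposition 2. ∎

### 2.4. Crossings

We define $\tau_ke_{\mathbf w}\in S$ in three cases. Let $s_k$ swap the variables of blocks $k$ and $k+1$.

| Letters $k,k+1$ | $\tau_k$ | Action on $p\in\mathrm{Pol}_{\mathbf w}$ |
|---|---|---|
| different colours | exchange | $\big(\prod_{a\in B_k,\,b\in B_{k+1}}\zeta_{ab}\big)s_kp$, with the blocks of the target |
| both $(i,1)$, $i\in I^+$ | $-\,\mathrm{split}\circ\mathrm{merge}$ | $(p-s_kp)/(x_k-x_{k+1})$ |
| both $(i,1)$, $i\in I^0$ | $\mathrm{split}\circ\mathrm{merge}-1$ | $s_kp$ |

These are the operators of the usual polynomial representation of a KLR algebra [KL2, Ro], except that a strand may carry several variables. The same direct computation gives (R1)–(R3) whenever all crossings involved are defined. In the three cases, $Q[k,l]$ is respectively
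$$\prod_{a\in B_k,\ b\in B_l}Q_{i_ki_l}(x_a,x_b),\qquad 0,\qquad 1.\tag{6}$$

## 3. Proof of Theorem A

Call a graded simple module $L$ *good* if it has two properties:

* $\mathrm{End}(L)=\Bbbk$;
* after a shift, $[P_L]$ is a combination of the $[P_{\mathbf w}]$ with bar-invariant coefficients in $\mathcal A$.

This shift of $P_L$ is then self-dual. We first show that all simple modules are good.

### 3.1. One colour

Let $\alpha=ni$.

*Case $i\in I^+$.* The ring $\mathrm{Pol}_{\mathbf w}$ is free over $\Bbbk[x]^W$. Up to sign, the total merge is equivariant integration over a partial flag variety. By Poincaré duality, which holds over $\mathbb Z$, there are dual homogeneous bases $p_k,p_k^*$. Thus
$$e_{\mathbf w}=\sum_kp_k\circ\mathrm{split}\circ\mathrm{merge}\circ p_k^*,$$
and $P_{\mathbf w}$ is a sum of shifts of $P_{(i,n)}$. By (4),
$$[P_{\mathbf w}]=\frac{[n]_i!}{\prod_k[n_k]_i!}[P_{(i,n)}].\tag{7}$$
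The endomorphism ring of $P_{(i,n)}$ is $\Bbbk[x]^W$. So the unique simple module is $\mathrm{Pol}/\Bbbk[x]^W_+\mathrm{Pol}$, and it is good.

*Case $i\in I^-$.* Here $\delta(O)>0$ unless $O$ is diagonal. So $S(ni)$ is nonnegatively graded, with degree zero part $\prod_{\mathbf w}\Bbbk e_{\mathbf w}$. The $P_{\mathbf w}$ are themselves the indecomposable projectives.

*Case $i\in I^0$.* Here $\zeta=1$. The algebra is nonnegatively graded, and its degree zero part consists of all $\Bbbk$-valued kernels. This part is $\mathrm{End}_{W}(\bigoplus_{\mathbf w}M^{\mathbf w})$, where $M^{\mathbf w}$ is the permutation module on flags of type $\mathbf w$.

The module $M^{\mathbf w}$ depends only on the underlying partition, so the classes $[P_{(i,m)}]$ commute. Over any field, $M^\lambda$ is the sum of one copy of the Young module $Y^\lambda$ and copies of $Y^\mu$ with $\mu$ strictly dominating $\lambda$. The Young modules are absolutely indecomposable [J]. Inverting this unitriangular system shows that all simple modules are good.

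### 3.2. Several colours

We use induction on $|X|$. Put
$$\varepsilon_i(L)=\max\{n:e_{\alpha-ni,ni}L\ne0\}.$$
If $\alpha\neq0$, every $L$ has $\varepsilon_i(L)>0$ for some $i$. Fix $i$, and use downward induction on $n=\varepsilon_i(L)>0$.

Let $e=e_{\alpha-ni,ni}$ and $H=S(\alpha-ni)\otimes S(ni)$. Let $S_{\le n}$ be the quotient of $S(\alpha)$ by the idempotents $e_{\alpha-mi,mi}$ with $m>n$.

The map $H\to eS_{\le n}e$ is surjective. To see this, apply Lemma 3 to $\mathbf w=\mathbf u\mathbf v$, where $\mathbf v$ has weight $ni$. The cut separating $\mathbf u$ from $\mathbf v$ has $\theta=e_{\mathbf w}$. In every other cut, $\mathbf w'$ receives part of $\mathbf v$, and so ends in colour $i$. Then $e_{\mathbf w'\mathbf w''}$ vanishes in $S_{\le n}$, and so does $\theta$.

It follows that $L\mapsto eL$ is an injection from simple modules with $\varepsilon_i=n$ to simple $H$-modules. By induction and §3.1, $eL=M\boxtimes V$ with $M$ and $V$ good. In particular $\mathrm{End}(L)=\Bbbk$.

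For a simple module $L'$, adjunction gives
$$\mathrm{HOM}(\mathrm{Ind}(P_M\boxtimes P_V),L')=\mathrm{HOM}_H(P_M\boxtimes P_V,eL').$$
If $\varepsilon_i(L')\le n$, this space is one-dimensional when $L'$ is a shift of $L$, and zero otherwise. Choose $P_M$, $P_V$ and the $P_{L'}$ with $\varepsilon_i(L')>n$ to be self-dual. For a suitable shift of $L$,
$$[P_M][P_V]=[P_L]+\sum_{\varepsilon_i(L')>n}m_{L'}[P_{L'}],\qquad m_{L'}\in\mathcal A.\tag{8}$$
The left side is bar-invariant, and duality permutes the indecomposables. So $P_L$ is self-dual and the $m_{L'}$ are bar-invariant. Hence $L$ is good.

### 3.3. The relations

If $i\ne j$ and $a_{ij}=0$, the exchange is invertible of degree zero. Together with §3.1, this gives all the commutation relations in $K_0(S)$.

Now let $i$ be real, $a_{ij}<0$ and $m=1-na_{ij}$. Put $\mathbf w_r=(i,1)^r(j,n)(i,1)^{m-r}$. Let $L$ be a graded simple $S(mi+nj)$-module. Symmetric functions of positive degree in the $j$-variables are central, so they kill $L$. The first polynomial in (6) therefore acts as $Q_{ij}(x_k,0)^n$, a nonzero multiple of $x_k^{m-1}$.

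Rescale the crossing in one direction so that this multiple is $1$. By §2.4, $\bigoplus_re_{\mathbf w_r}L$ is a graded module over the ordinary KLR algebra of weight $mi+j'$ for the Cartan datum
$$i\cdot i=j'\cdot j'=2r_i,\qquad i\cdot j'=n\,i\cdot j.$$
Here the dot on the $j'$-strand acts by zero. The categorified Serre relation of [KL2] gives, for this module,
$$\sum_r(-1)^r\frac{\dim_qe_{\mathbf w_r}L}{[r]_i!\,[m-r]_i!}=0.$$
Projectives and simples are perfectly paired, so the Serre relation holds in $K_0(S)\otimes\mathbb Q(q)$.

### 3.4. Conclusion

We obtain an algebra map $U^-\to K_0(S)\otimes\mathbb Q(q)$. By (7), it sends every $F_{\mathbf w}$ to $[P_{\mathbf w}]$. So it commutes with the bar involutions. It maps $U_{\mathcal A}$ onto $K_0(S)$ by §3.2, and it takes $\rho$ to restriction by (5) and Lemma 3.

We have $(P_{\mathbf v},P)=\dim_qe_{\mathbf v}P$. Hence $(yz,x)=(y\otimes z,\mathrm{Res}\,x)$. By (4),
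$$(P_{(i,n)},P_{(i,n)})=\prod_{k\le n}(1-q^{2r_ik})^{-1}.$$
By induction on the weight, these properties determine the pairing of any two words. So our map preserves the forms, and it is injective by (B1). The statement about $\mathbf B(S)$ holds because all simple modules are good. ∎

## 4. Proof of Theorem B

All algebras in this section have finite-dimensional graded pieces and gradings bounded below. Call a homogeneous ideal $J$ *small* if the lowest degree of $J^N$ tends to infinity with $N$. This includes nilpotent ideals. By lifting of idempotents, reduction modulo a small ideal is a bijection on isomorphism classes of finitely generated graded projectives, and it preserves indecomposability.

An *imaginary dot* is a homogeneous symmetric function of positive degree in the variables of one block of imaginary colour.

**Lemma 4.** *Let $J\subset S(\alpha)$ be the ideal generated by the imaginary dots and by the splits and merges with colour in $I^-$. Over any field, $J$ is small.*

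*Proof.* Filter $\mathrm{Pol}$ by the order of vanishing in the variables of imaginary colour. A real merge preserves this filtration, since its kernel does not involve those variables. The other generators preserve it because their kernels are polynomial. Imaginary dots and merges with colour in $I^-$ raise the order.

In a nonzero product of generators, the numbers of splits and of merges with colour in $I^-$ differ by at most $|X|$. So every element of $J^N\mathrm{Pol}$ has order at least $(N-|X|)/2$. The lemma follows, since $\mathrm{Pol}$ is faithful and finitely generated over the central subalgebra $\Bbbk[x]^W$. ∎

Now assume $\operatorname{char}\Bbbk=0$, and work in a fixed weight $\alpha$.

**Step 1: basic words.** Let $e$ be the sum of the $e_{\mathbf w}$ over basic words, and put $S'=eSe$.

For isotropic $i$, the total split and merge between $(i,n)$ and $(i,1)^n$ satisfy
$$\mathrm{merge}\circ\mathrm{split}=n!,\qquad \mathrm{split}\circ\mathrm{merge}=\sum_\sigma\tau_\sigma.$$
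So the formula for $\epsilon_{\mathbf w}$ also defines an idempotent of $S'$, and $S\epsilon_{\mathbf w}\cong P_{\mathbf w}$. Together with (7), this shows that $S'$ is graded Morita equivalent to $S$.

**Step 2: a subalgebra.** Let $T\subset S'$ be the subalgebra of kernels supported on pairs $(f,g)$ that induce the same flag on $c^{-1}(i)$ for every $i\in I^-$.

Orbits of such pairs with $g$ of type $\mathbf w$ correspond to permutations $\sigma$ of the letters of $\mathbf w$ that preserve the order within each colour in $I^-$. Call these permutations *admissible*. A reduced expression for an admissible $\sigma$ gives a product $\tau_\sigma e_{\mathbf w}\in T$ of the crossings of §2.4. By Lemma 1, $\tau_\sigma p$ has leading term $\pm p\zeta_O$ for $p\in\mathrm{Pol}_{\mathbf w}$. Proposition 2 and induction on $d$ give
$$T=\bigoplus_{\mathbf w\text{ basic}}\ \bigoplus_{\sigma\text{ admissible}}\tau_\sigma\mathrm{Pol}_{\mathbf w}.$$

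For any other orbit between basic words, $b_{O,p}$ contains a split or merge with colour in $I^-$. Indeed, either a block of such a colour is cut or merged, or two blocks of one such colour are exchanged. Therefore
$$T/(T\cap J)=S'/(S'\cap J).$$
Both ideals are small. So induction from $T$ to $S'$ is a bijection on isomorphism classes of projectives.

Let $\overline T$ be the quotient of $T$ by the ideal generated by the imaginary dots. This ideal is small. Imaginary dots slide through all crossings, so $\overline T$ has the basis
$$\tau_\sigma x^me_{\mathbf w},\qquad \sigma\text{ admissible},\quad x^m\text{ a monomial in the dots on real letters}.\tag{9}$$

**Step 3: a quotient of $R$.** By the usual rewriting argument [KL1, §2.3], $R$ is spanned by the elements $\tau_\sigma x^me_{\mathbf w}$, now with arbitrary $\sigma$ and arbitrary monomials. Dots on imaginary letters slide through all crossings, so they generate a small ideal.

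Call a crossing *bad* if its two letters have the same colour in $I^-$. Modulo the imaginary dots, a bad crossing squares to zero, and every defining relation is homogeneous in the number of bad crossings. This number is bounded on the spanning set. So the bad crossings generate a nilpotent ideal in this quotient.

Let $\overline R$ be the quotient of $R$ by the imaginary dots and the bad crossings. Reduction from $R$ to $\overline R$ is thus a bijection on isomorphism classes of projectives. The algebra $\overline R$ is spanned by the elements (9).

**Step 4: $\overline R\cong\overline T$.** Take letters $(i,m)$ and $(j,n)$ of different colours in a basic word. Compare $Q[k,l]$ in the two quotients.

* If $a_{ij}=0$, both are nonzero constants.
* If both letters are real, they are proportional by hypothesis.
* If $a_{ij}<0$, $i$ is real and $j$ is imaginary, both are nonzero multiples of $x_k^{-na_{ij}}$.
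* If $a_{ij}<0$ and both letters are imaginary, both vanish.

For each such pair of letters, rescale the crossing in one direction in $\overline T$ so that the two polynomials agree. This preserves the form of (R1)–(R3).

Send imaginary dots and bad crossings to zero, and send the other generators of $R$ to their namesakes in $\overline T$. Relations containing a bad crossing become $0=0$, and the others hold by §2.4. The resulting graded map $\overline R\to\overline T$ takes a spanning set to the basis (9), up to nonzero scalars. So it is an isomorphism.

Combining the steps gives
$$K_0(R)\cong K_0(\overline R)\cong K_0(\overline T)\cong K_0(T)\cong K_0(S')\cong K_0(S).$$
This isomorphism preserves indecomposables and sends $[R\epsilon_{\mathbf w}]$ to $[P_{\mathbf w}]$. By Theorem A these classes span over $\mathbb Q(q)$, so the isomorphism is $\Phi$. They are self-dual on both sides, so $\Phi$ commutes with duality. ∎

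## 5. Proof of Theorem C(1)

For a quiver, let $S^{\rm geo}$ be the algebra with parameters $\zeta_{ij}=(u-v)^{h_{ij}-\delta_{ij}}$. Then $Q_{ij}=\pm(u-v)^{-a_{ij}}$. By Theorem B, it suffices to prove the following.

**Proposition 5.** *In characteristic zero, $\mathbf B(S^{\rm geo})$ is the canonical basis.*

*Proof.* We use localization, as in [VV, P]. Let $V=\mathbb C^X$, graded by colour, and let $G=\prod_iGL(V_i)$. Let $E$ be the space of representations of the quiver on $V$.

Let $Y_{\mathbf w}$ be the smooth variety of pairs $(y,V^\bullet)$, where $y\in E$ and $V^\bullet$ is an increasing graded flag of type $\mathbf w$ with $yV^k\subset V^{k-1}$. By definition, $\mathcal L_{\mathbf w}$ is the direct image of $\Bbbk_{Y_{\mathbf w}}[\dim Y_{\mathbf w}]$ on $E$. Put
$$Y=\bigsqcup Y_{\mathbf w},\qquad Z=Y\times_EY,\qquad \mathcal L=\bigoplus\mathcal L_{\mathbf w}.$$
The algebra $\mathcal E=\mathrm{Ext}_G^\bullet(\mathcal L,\mathcal L)$ is the equivariant Borel–Moore homology of $Z$ under convolution ([CG, §8.6], [VV]). On the $(\mathbf v,\mathbf w)$ component, Ext degree $k$ is homological degree $\dim Y_{\mathbf v}+\dim Y_{\mathbf w}-k$.

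Our flags $f$ are the coordinate flags in $V$. Let $G_f$ be the stabilizer of $f$, let $\mathfrak g_f$ be its Lie algebra, and let $E_f$ be the fibre of $Y$ over $f$. The weights of the diagonal torus on $E_f$ are the $x_b-x_a$ with $b<_fa$, each with multiplicity $h_{c(a)c(b)}$. None is zero, so the torus fixed points of $Y$ are the points $(0,f)$. The roots of $\mathfrak g_f$ are the $x_a-x_b$ with $(a,b)\in N(f)$ and $c(a)=c(b)$. Writing $\mathrm{eu}$ for the product of the weights, we get
$$\frac{\mathrm{eu}\big(E_g/(E_f\cap E_g)\big)}{\mathrm{eu}\big(\mathfrak g_f/(\mathfrak g_f\cap\mathfrak g_g)\big)}=\pm\zeta(f,g).\tag{10}$$
The sign depends only on the orbit of $(f,g)$.

The Bruhat decomposition stratifies $Z$ by pieces $Z_O$. Each is a vector bundle with fibre $E_f\cap E_g$ over $G/(G_f\cap G_g)$. Its equivariant homology is $\mathrm{Pol}_O\cdot[Z_O]$, which lies in even homological degrees. Counting weights in (10) for $(f,g)$ and $(g,f)$ gives
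$$\dim Y_{\mathbf v}+\dim Y_{\mathbf w}-2\dim Z_O=\delta(O).$$
The long exact sequences of the stratification split by parity. By (4), $\mathcal E$ and $S^{\rm geo}(\alpha)$ have the same graded dimension.

Expand $z\in\mathcal E$ in fixed point classes as $z=\sum z_{fg}[f,g]$. Convolution satisfies
$$[f,g]*[g',h]=\delta_{gg'}\,\mathrm{eu}(E_g)\,\mathrm{eu}(\mathfrak g/\mathfrak g_g)\,[f,h].$$
So $\chi(z)(f,g)=\mathrm{eu}(\mathfrak g/\mathfrak g_f)\,z_{fg}\,\mathrm{eu}(E_g)$ defines an algebra map from $\mathcal E$ to kernels.

If $O$ supports a generator of $S^{\rm geo}$, then $G_f\cap G_g$ is parabolic, so $Z_O$ is closed and smooth. The localization formula and (10) give $\chi(p[Z_O])=\pm p\zeta_O$. Thus a graded subalgebra of $\mathcal E$ maps onto $S^{\rm geo}(\alpha)$, preserving degrees. Equality of graded dimensions forces $\mathcal E\cong S^{\rm geo}(\alpha)$.

By the decomposition theorem, $\mathcal L$ is a sum of shifted simple perverse sheaves. The functor $\mathrm{Ext}^\bullet_G(\mathcal L,-)$, twisted by $\psi$, identifies the shifts of these summands with the indecomposable projectives. It sends $\mathcal L_{\mathbf w}$ to $P_{\mathbf w}$.

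The classes $[\mathcal L_{\mathbf w}]$ span and are Verdier self-dual, so Verdier duality corresponds to the bar involution. Each indecomposable has a self-dual shift by Theorem A. A nonzero shift of a simple perverse sheaf is never self-dual. So the self-dual indecomposables correspond exactly to the simple perverse sheaves, and (B2) finishes the proof. ∎

The opposite convention for the order of convolution amounts, by transposition, to reversing all arrows. By Theorem B this does not change the basis.

## 6. Proof of Theorem C(2)

Let $S^{\rm K}$ be an algebra $S$ with $Q_{ij}$ given by (1) for adjacent real indices. By Theorem B and Proposition 5, the original conjecture is equivalent to
$$\mathbf B(S^{\rm K})=\mathbf B(S^{\rm geo}).$$

**Sufficiency.** Suppose that the real graph is bipartite without multiple edges. Substitute $x_a\mapsto-x_a$ for all colours in one part. Each $\zeta_{ii}$ changes at most by a sign. We obtain a graded isomorphism, fixing all $e_{\mathbf w}$, from $S^{\rm K}$ to an algebra $S$ with $Q_{ij}=\pm(u-v)$ on the real edges. Theorem B gives the equality of bases.

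**Necessity.** We compute one coefficient in both bases. Let $\mathbf v$ be a word with pairwise distinct colours. It has a unique flag $f$, and $e_{\mathbf v}Se_{\mathbf v}=\Bbbk[x]^W$. So $F_{\mathbf v}\in\mathbf B(S)$ for all parameters.

For any $\mathbf w$ of the same weight, the pairs of types $(\mathbf v,\mathbf w)$ form a single orbit $O$. Suppose $\delta(O)=0$. By Proposition 2, $e_{\mathbf v}Se_{\mathbf w}$ and $e_{\mathbf w}Se_{\mathbf v}$ are nonnegatively graded. Their degree zero parts are spanned by $\zeta_O$ and $\psi(\zeta_O)$. Hence a shift of $P_{\mathbf v}$ is a summand of $P_{\mathbf w}$ exactly when the constant
$$\kappa=\sum_{g\text{ of type }\mathbf w}\zeta(f,g)\zeta(g,f)$$
is nonzero. Equivalently, $F_{\mathbf v}$ occurs in the expansion of $F_{\mathbf w}$ in $\mathbf B(S)$ exactly when $\kappa\ne0$. It suffices to find $\mathbf v,\mathbf w$ for which $\kappa$ vanishes for $S^{\rm K}$ but not for $S^{\rm geo}$.

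*A multiple edge.* Let $i,j$ be real with $m=-a_{ij}\ge2$. Take
$$\mathbf v=(i,m)(j,2),\qquad \mathbf w=(i,m-1)(j,1)(i,1)(j,1).$$
Then $\delta(O)=-(m-1)-1+m=0$. Call the $i$-variables $y_1,\dots,y_m$ and the $j$-variables $z_1,z_2$. We have
$$\kappa=\sum_{a=1}^m\sum_{b=1}^2\frac{Q_{ij}(y_a,z_b)}{(z_{3-b}-z_b)\prod_{a'\neq a}(y_a-y_{a'})}.$$
By Lagrange interpolation, a monomial $u^kv^l$ contributes only if $k\ge m-1$ and $l\ge1$. So $-\kappa$ is the coefficient of $u^{m-1}v$ in $Q_{ij}$. This is $\pm m$ for $S^{\rm geo}$ and $0$ for $S^{\rm K}$.

*An odd cycle.* Suppose that the real graph has no multiple edges and is not bipartite. A shortest odd cycle has no chords. Label its vertices $1,\dots,n$ in cyclic order, and take
$$\mathbf v=(1,2)(2,2)\cdots(n,2),\qquad\mathbf w=\big((1,1)(2,1)\cdots(n,1)\big)^2.$$
Then $\delta(O)=-n+n=0$. Up to scalars, $Q_{ij}=u+\eta v$ on each edge, where $\eta=1$ for $S^{\rm K}$ and $\eta=-1$ for $S^{\rm geo}$.

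Call the $i$-variables $y_i,z_i$. Let $\partial_i$ be the divided difference in these two variables, with $\partial_iz_i=1$ and $\partial_iy_i=-1$. Up to a nonzero scalar,
$$\kappa=\partial_1\cdots\partial_n\Big((z_1+\eta y_n)\prod_{i=1}^{n-1}(z_i+\eta y_{i+1})\Big).$$
A monomial contributes only if it contains exactly one variable of each colour. There are two such monomials, one for each cyclic orientation. They give $\kappa=-\eta+(-\eta)^{n-1}$. This is $2$ for $S^{\rm geo}$ and, since $n$ is odd, $0$ for $S^{\rm K}$. ∎

## 7. Highest weight modules

Return to an arbitrary datum and field. Let $\Lambda$ be a dominant integral weight, and put $\lambda_i=\Lambda(h_i)$. The irreducible module $V(\Lambda)=U^-v_\Lambda$ is the quotient of $U^-$ by the left ideal generated by the following elements ([KK], [KKT1, §3.1]):

* $F_i^{\lambda_i+1}$ for real $i$;
* all $F_{in}$ for imaginary $i$ with $\lambda_i=0$.

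For each word $\mathbf w$ ending in a letter $(i,n)$, with $n=1$ if $i$ is real, take the dot $(\prod_{a\in B}x_a)^{\lambda_i}e_{\mathbf w}$, where $B$ is the last block. Let $S^\Lambda$ be the quotient of $S$ by these elements. The ideal is stable under concatenation on the left, so induction makes $K_0(S^\Lambda)$ a $U_{\mathcal A}$-module.

**Corollary D.** *There is an isomorphism of $U_{\mathcal A}$-modules $K_0(S^\Lambda)\cong U_{\mathcal A}v_\Lambda$. Up to shift, the indecomposable projectives correspond to the nonzero vectors $bv_\Lambda$ with $b\in\mathbf B(S)$. In particular, these vectors form a basis of $V(\Lambda)$.*

*Proof.* The map $P\mapsto S^\Lambda\otimes_SP$ is a $U_{\mathcal A}$-linear surjection onto the free $\mathcal A$-module $K_0(S^\Lambda)$. It sends $P_L$ to the projective cover of $L$ if $L$ is an $S^\Lambda$-module, and to zero otherwise. We determine these $L$.

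Let $i$ be imaginary. By Lemma 4, imaginary dots kill $L$. So the relations of colour $i$ hold on $L$ exactly when $\lambda_i>0$ or $\varepsilon_i(L)=0$.

Let $i$ be real and $n=\varepsilon_i(L)$. As in [LV], we show that the last dot $x$ has nilpotency order exactly $n$ on $e_{\alpha-i,i}L$. We may assume $n>0$. In the notation of §3.2, $eL=M\boxtimes V$. By §3.1, $x$ has order $n$ on $e_{(n-1)i,i}V$, as it does in the coinvariant algebra. This gives the lower bound.

For the upper bound, write $L=SeL$. By Lemma 3, $e_{\alpha-i,i}L$ is generated over $S(\alpha-i)\otimes S(i)$, in which $x$ is central, by the spaces $\theta e_{\mathbf u\mathbf v}L$ with $\mathbf v$ of weight $ni$. Here $\theta$ moves one point of colour $i$ to the end. If the point comes from $\mathbf u$, then $\theta$ factors through a word $\mathbf u'(i,1)\mathbf v$, and so kills $L$. If it comes from $\mathbf v$, then $\theta\in1\otimes S(ni)$, and $x^n$ kills the image.

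So the relations of real colour $i$ hold on $L$ exactly when $\varepsilon_i(L)\le\lambda_i$.

Finally, for any $i$ and $n\geq1$, the $[P_L]$ with $\varepsilon_i(L)\ge n$ have the same span as the $F_{\mathbf u\mathbf v}$ with $\mathbf v$ of weight $mi$, $m\ge n$. One inclusion follows from (8). The other holds because a summand $P_L$ of $P_{\mathbf u\mathbf v}$ has $e_{\mathbf u\mathbf v}L\neq0$. Hence, over $\mathbb Q(q)$, the kernel of our surjection is the left ideal defining $V(\Lambda)$. ∎

Corollary D concerns the action of the negative half. We do not construct functors for the raising operators.
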